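# Nearly Instance-Optimal Morphs of Planar Straight-Line Drawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma_I$ and $\Gamma_O$ be equivalent planar straight-line drawings of a connected $n$-vertex graph on a $W\times W$ grid, and let $\mathrm{opt}$ be the least number of linear morphs in a planar morph between them. We give an algorithm that finds a planar straight-line morph with $O(\mathrm{opt}+\log n\log W)$ linear morphs. For triangulations the bound is $6\,\mathrm{opt}+O(\log n\log W)$. Earlier algorithms guarantee $O(n)$ linear morphs, which is optimal only in the worst case. For input on a polynomial grid we obtain an $O(\log^2 n)$-approximation, and a constant-factor approximation whenever $\mathrm{opt}\ge\log^2 n$.

We measure the difference between the drawings by their *spirality*, the largest angle through which an edge of a common triangulation has to turn, and show that it bounds $\mathrm{opt}$ from below. Our algorithm first brings each drawing into a normal form given by a Schnyder wood, using a polylogarithmic number of linear morphs. Between normal forms, each unit of spirality costs $O(1)$ linear morphs.

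## 1 Introduction

A morph shows a viewer how one picture turns into another. It is easiest to follow when it consists of few simple motions. Ideally, the number of motions reflects how much the two pictures differ, and not how large they are.

We study this goal for planar straight-line drawings, where a simple motion is a linear morph that preserves planarity. Alamdari et al. [1] proved that $O(n)$ linear morphs always suffice, and that some pairs of drawings need $\Omega(n)$. This settles the worst case, but the $O(n)$ guarantee can exceed the optimum for a given pair by a factor $\Theta(n)$. More is known for orthogonal drawings, whose edges may bend during the morph. Van Goethem and Verbeek [12] defined the spirality $s$ of one such drawing relative to another and used $O(s)$ linear morphs. With Speckmann [13] they reduced this to $s+1$. To our knowledge, no bound of this kind, and no sublinear approximation of the optimum, was known for straight-line drawings.

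In this paper we show that spirality also determines the number of linear morphs between straight-line grid drawings, up to a constant factor and a polylogarithmic additive term. For every connected graph and every pair of equivalent drawings on a $W\times W$ grid, we construct a morph with $O(\mathrm{opt}+\log n\log W)$ linear morphs. All edges stay straight. Only the input has to lie on the grid: the intermediate drawings are unrestricted, both in our morph and in the definition of $\mathrm{opt}$. The result also gives sublinear bounds for whole classes of graphs. For example, $O(D+\log n\log W)$ linear morphs suffice for triangulations of diameter $D$.

**Related work.** Cairns [6] proved that planar morphs exist for triangulations, and Thomassen [19] extended this to all plane graphs. After the linear bound of [1], Klemz [17] improved the running time, and Erickson and Lin [8] gave a simpler construction for 3-connected graphs. Barrera-Cruz, Haxell and Lubiw [4] morph between weighted Schnyder drawings on a small grid with $O(n^2)$ linear morphs. Biedl, Lubiw and Spalding-Jamieson [5] stay on a small grid with $O(n)$ linear morphs by allowing bends. Da Lozzo et al. [7] study morphs that keep all edges upward. They need $O(1)$ linear morphs for plane $st$-graphs without transitive edges, and $O(n)$ for general plane $st$-graphs.

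**Paper outline.** Section 2 collects basic tools. In Section 3 we define spirality, reduce connected graphs to triangulations, and prove that the spirality is $O(\mathrm{opt})$.

In Section 4 we consider two drawings of a triangulation whose $y$-coordinates agree in a weak sense, and join them by $O(\log n)$ linear morphs. In Section 5 we show that a path on a grid cannot spiral much faster than a triangle does. It follows that $O(\log W)$ applications of Section 4 bring a drawing into normal form. We then morph between normal forms.

**Relation to Alamdari et al. [1] and van Goethem and Verbeek [12].** The algorithm of [12] makes progress in many places at once by creating bends, which we cannot do. The algorithm of [1] follows Cairns and contracts one edge at a time. We remove a constant fraction of the vertices at a time, as in Kirkpatrick's hierarchy [15]. The $\Omega(n)$ lower bound rules out such a recursion for arbitrary pairs of drawings, so our main task is to find a class of pairs for which it works. Unlike those of [1], our linear morphs need not move all vertices in parallel directions. The idea of bounding $\mathrm{opt}$ by the turning of edges comes from the lower bound in [1].

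## 2 Preliminaries

**Drawings and steps.** All drawings are planar and straight-line. Two drawings are *equivalent* if an orientation-preserving homeomorphism of the plane maps one to the other. A *linear morph* moves each vertex along a segment at constant speed. A *step* is a linear morph that is planar at all times. We write $\mathrm{opt}\ge 1$ for the least number of steps from $\Gamma_I$ to $\Gamma_O$.

A *triangulation* is a simple maximal plane graph with a fixed outer face. The *link* of an inner vertex is the cycle of its neighbors. A placement of the vertices is a drawing exactly if all inner faces are positively oriented. A *homothety* is a scaling by a positive factor followed by a translation.

- **(P1)** Two drawings of a triangulation that agree in one coordinate are joined by a step, since all face areas change linearly.
- **(P2)** A step remains a step if we apply a homothety to one of its ends. Up to a reparametrization of time, this changes every intermediate drawing by a homothety. The same holds for each face separately.

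**Barycentric drawings.** We use Floater's version of Tutte's theorem [20].

**Theorem 1** (from [11]). *Place the outer vertices of a triangulation as a correctly oriented triangle. Require each inner vertex to be a prescribed convex combination of its neighbors, with all weights positive. Then this system has a unique solution, which is a drawing.*

Suppose some weights are zero, but every inner vertex still reaches an outer vertex along positive weights. Then the system is still nonsingular, so its solution is a limit of drawings.

A *height function* is an injective function on the vertices under which every inner vertex has a higher and a lower neighbor. We can choose positive weights that reproduce these heights. Hence every height function is the $y$-coordinate of a drawing. In particular, the higher neighbors of an inner vertex are consecutive in its link.

**Winding.** Let $\omega(\gamma,o)$ be the signed angle that a curve $\gamma$ sweeps as seen from a point $o$.

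- **(P3)** The total signed turning of a simple polygonal path $\gamma$ from $p$ to $q$ is $\omega(\gamma,p)+\omega(\gamma,q)$. This is Hopf's secant argument [14].
- **(P4)** If $\gamma$ crosses the segment $oo'$ at most $c$ times, then $|\omega(\gamma,o)-\omega(\gamma,o')|\le 2\pi(c+1)$.

**Conventions.** We assume $n\ge3$ and $W\ge2$. The *spread* of a drawing is the ratio of the largest to the smallest nonzero area of a triangle spanned by its vertices. We write $\Phi\ge2$ for an upper bound on the spread. On the grid we can take $\Phi=W^2$. As in [1] we compute on a real RAM, which may solve polynomial equations of bounded degree.

## 3 Spirality

Let $\Gamma$ be a drawing of a triangulation. A *corner* is a pair $(e,e')$ of edges of an inner face such that $e'$ follows $e$ counterclockwise around their common vertex. A *rotation* of $\Gamma$ is a function $\rho\colon E\to\mathbb R$. We think of turning each edge $e$ counterclockwise by $\rho(e)$, which gives each corner the angle
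$$\angle_\rho(e,e')=\angle(e,e')+\rho(e')-\rho(e).$$
The terms in $\rho$ cancel in cyclic sums. So the angles still sum to $\pi$ in a face and to $2\pi$ around an inner vertex, and the interior angles of a cycle of length $\ell$ still sum to $(\ell-2)\pi$.

A rotation is *feasible* if all its angles are nonnegative. Feasibility is preserved by adding constants and by taking averages, minima and maxima. A feasible rotation need not correspond to a drawing.

Now let $\Gamma_I$ and $\Gamma_O$ be drawings of the same triangulation. The total turning of the edges during any morph is a rotation $\rho$ of $\Gamma_I$ that yields the directions and angles of $\Gamma_O$. Such a rotation is unique up to adding a multiple of $2\pi$. Its values on adjacent edges differ by less than $2\pi$. The *spirality* $s$ is the least possible value of $\max|\rho|/\pi$. A vector between two vertices turns by less than $\pi$ in one step, so $s\le\mathrm{opt}$.

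**Wires.** For a general connected graph $G$ we also have to measure how the faces are twisted. We use an overlay in the spirit of compatible triangulations [2, 19].

Enclose both drawings in the same grid triangle of size $O(W)$, the *frame*. Triangulate each drawing inside the frame without new vertices, obtaining $T_I$ and $T_O$. We call the added edges *wires*, as they play the role of the wires in [12]. Every wire has an endpoint in $G$.

A *correspondence* is a homeomorphism $f$ of the triangle that fixes the frame and maps $\Gamma_I$ to $\Gamma_O$. Isotope $f$ so that it puts the wires of $T_I$ in minimal position with respect to those of $T_O$, and let isotopic wires coincide. The bigon criterion [9, Section 1.2] gives the following.

- **(W)** In the universal cover of a face, two lifted wires cross at most once.

Overlay the two triangulations and space the crossings evenly along each wire. Inside a triangle of one triangulation, the wires of the other form disjoint arcs. Each arc joins two different sides, or a corner and the opposite side. We draw these arcs straight. All cells are then strictly convex in both drawings, and we triangulate them in the same way.

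This gives a triangulation $G_f$ with two drawings that extend $\Gamma_I$ and $\Gamma_O$. No edge of $G$ is subdivided. Let $\rho_f$ be the rotation between the two drawings that vanishes on the frame, and let $s(f)=\max|\rho_f|/\pi$. The spirality for $G$ is the minimum of $s(f)$.

**Lemma 2.** *The minimum of $s(f)$ is attained by one of $O(n^2)$ explicit correspondences. For each of them, $G_f$ has $O(n^4)$ vertices and both drawings have spread $W^{O(1)}$.*

*Proof.* Inside the frame, the faces of $G$ are discs and one annulus. Up to isotopy, every correspondence is therefore some $f_j$, obtained from a fixed $f_0$ by $j$ Dehn twists in the annulus.

In each of $T_I$ and $T_O$ pick a wire from $G$ to the frame, and choose $f_0$ so that these two wires cross at most once. Their lifts cut the universal cover of the annulus into pieces in two ways. Every lifted wire stays in a piece of its own kind. Under $f_j$, each piece meets $O(|j|+1)$ pieces of the other kind. By (W), the graph $G_{f_j}$ has $N=O(n^2(|j|+1))$ vertices.

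In particular $s(f_0)=O(n^2)$. Each twist shifts the rotation of the edges of $G$ by $2\pi$, so the minimum has $|j|=O(n^2)$. Each vertex has rational coordinates with a common denominator at most $N$, so nonzero areas are at least $1/(2N^3)$. Finally, $n=O(W^2)$. ∎

**Spirality bound.** An optimal morph of $G$ need not extend to a morph of $G_f$ with the same steps. The lower bound thus needs an argument.

**Lemma 3.** *If $k$ steps lead from $\Gamma_I$ to $\Gamma_O$, then $s(f)=O(k)$ for some correspondence $f$.*

*Proof.* By (P2) we may assume that the morph stays inside the frame. Extend it to an isotopy $H_\tau$, $0\le\tau\le1$, of the triangle that fixes the frame, and let $f=H_1$. After appending an isotopy that does not move $G$, we may assume that $H_1$ is the piecewise linear map between the two drawings of $G_f$.

For distinct points $p,q$, let $R(p,q)$ be the total angle through which $H_\tau(q)-H_\tau(p)$ turns. This function is continuous, so it equals $\rho_f(e)$ for points on an edge $e$ of $G_f$. A vector between vertices of $G$ or the frame turns by at most $k\pi$ during any time interval. Hence it suffices to bound $\rho_f$ on one edge at each crossing.

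Let $w$ be a crossing of a wire $\alpha$ of $T_I$ and a wire $\beta$ of $T_O$. Let both wires move with the isotopy, so that $\alpha_0$ and $\beta_1$ are segments. Let $a$ and $z$ be endpoints of $\alpha$ and $\beta$, respectively, that belong to $G$.

Take polar coordinates $(r,\varphi)$ centered at the moving vertex $z$, with $\varphi\in\mathbb R$. Lift both wires to the $(r,\varphi)$ half-plane, continuously in time, so that the lifts cross at $w$. They have no other crossing. Indeed, a second crossing would give a closed curve in the face that does not wind around $z$. Such a curve is contractible in the face, contradicting (W).

At each of the four ends of the wires, $\varphi$ stays in an interval of length $O(k)$. This is clear for an end at a vertex other than $z$. Near an end at $z$, the wire is confined between two consecutive edges of $G$. There we cut off a short piece and use the new end. Normalize so that $\varphi=0$ on $\beta_1$, and let $M$ be the value of $\varphi$ at $w$ at time $0$. Then $\alpha_0$ lies within $\pi$ of $M$. At all times, the ends of $\alpha$ are within $O(k)$ of $M$, and the ends of $\beta$ are within $O(k)$ of $0$.

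We claim that $|M|=O(k)$. Otherwise the ends of $\alpha$ always have, say, smaller $\varphi$ than the ends of $\beta$, by a margin of more than $2\pi$. Extend $\alpha$ at both ends by rays of constant $r$ towards $\varphi=-\infty$. Extend $\beta$ likewise towards $\varphi=+\infty$. The algebraic intersection number of $\alpha$ with a ray of $\beta$ is constant in time, because no end of either curve ever touches the other. It is zero at time $0$. Similarly, the intersection number of $\beta$ with a ray of $\alpha$ is constant, and it is zero at time $1$. Rays of different wires are disjoint. Closing up the extended curves far away gives two closed curves in a half-plane with intersection number $\pm1$. This is impossible, which proves the claim.

The claim gives
$$R(w,z)=O(k)\qquad\text{and}\qquad \omega(\alpha_1[w,a],z)=O(k).$$
The second bound holds for every crossing of $\alpha$ and $\beta$. Its values for different crossings differ by nonzero multiples of $2\pi$, so the wires cross $O(k)$ times. Reversing time, we also get $\omega(\beta_0[w,z],a)=O(k)$.

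Finally, let $w'$ be a point of $\beta$ just after $w$, in the direction of $z$. Then
$$R(w,z)-R(w,w')=\omega(\beta_1[w',z],w)-\omega(\beta_0[w',z],w).$$
The first term on the right is zero. The second is $O(k)$ by (P4), applied to the segment $\alpha_0[w,a]$. Hence $R(w,w')=O(k)$. ∎

## 4 Logarithmic number of linear morphs

From now on $G$ is a triangulation. Given height functions $y$ and $y'$, write $u\prec v$ if $u$ is lower than $v$ in both. We call $y$ and $y'$ *concordant* if every inner vertex $v$ has neighbors $u$ and $w$ with $u\prec v\prec w$. In this section we join two drawings with concordant heights by $O(\log n)$ steps.

An inner vertex $w$ *depends* on $v$ if $v$ is its only neighbor $\succ w$, or its only neighbor $\prec w$. We use two observations throughout.

- **(C1)** A vertex inside a cycle is $\prec$ some vertex of the cycle and $\succ$ some vertex of the cycle. Indeed, increasing and decreasing paths lead from it to the outer face.
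- **(C2)** If $w$ depends on $v$, then $w$ has no neighbor $u$ with $w\prec v\prec u$ or $u\prec v\prec w$.

**Contractions.** Let $v$ be an inner vertex and $t$ a neighbor. Write the link of $v$ counterclockwise as $t=v_0,v_1,\dots,v_{d-1}$. A *diagonal* is a pair of nonconsecutive link vertices. The *fan triangles* are $tv_iv_{i+1}$ for $1\le i\le d-2$. Contracting $v$ to $t$ replaces the faces at $v$ by the fan triangles.

Let $I$ be an independent set of inner vertices, each with a chosen neighbor, and let $G/I$ result from all these contractions. Suppose that $G/I$ is simple. A drawing of $G$ is *ready* if the vertices outside $I$ form a drawing of $G/I$. The next lemma extends the reinsertion technique of [1] from unidirectional to arbitrary steps.

**Lemma 4.** *If two ready drawings induce drawings of $G/I$ that are joined by $k$ steps, then they are joined by $k+4$ steps.*

*Proof.* We perturb the drawings of the given morph to make them generic, which costs two steps in $G$.

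Fix $v\in I$. Let $a$ and $b$ be the vectors from $t$ to $v_1$ and to $v_{d-1}$. They never point in the same direction. Call a vector $w$ *admissible* if $p=\det(a,w)$ and $q=\det(w,b)$ are positive. Suppose that $w$ is admissible at all times and linear in each step, and place $v$ at $t+\varepsilon w$. The two faces at $vt$ are then positively oriented. For small $\varepsilon$ so are the other faces at $v$, since they converge to fan triangles. The valid positions of $v$ inside a fixed link form a convex set. So one more step at each end connects this morph to the ready drawings, for all $v\in I$ at once.

It remains to extend an admissible vector $w(0)$ over one step $0\le\tau\le1$. The polynomial $\det(a,b)$ has degree at most two. By genericity its roots are simple and differ from $0$ and $1$. At a root $\tau_i\in(0,1)$ we have $b=-c_ia$ with $c_i>0$.

*No root in $(0,1)$.* Take $w=\lambda a+\mu b$ with constant coefficients.

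*One root.* We have $c_1a+b=(\tau-\tau_1)m$ for a constant vector $m$. Both $\det(a,m)$ and $\det(m,b)$ are positive multiples of $\det(a,b)/(\tau-\tau_1)$, which has constant sign. So one of $\pm m$ is admissible throughout. Take $w=w(0)\pm K\tau m$ with $K$ large.

*Two roots.* The map $w\mapsto(p,q)$ is injective on the four-dimensional space of linear motions. Its image consists of pairs of polynomials of degree at most two with $q(\tau_i)=c_ip(\tau_i)$ for $i=1,2$. By dimension, it contains all such pairs. One of them has $p=\tau^2$ and $q=\lambda(\tau-\tau_1)^2+\mu(\tau-\tau_2)^2$ with $\lambda,\mu>0$. Another has the roles of $p$ and $q$ exchanged. A positive combination of these two pairs has the prescribed values at $\tau=0$, and it is positive everywhere. ∎

**Targets.** Fix a large constant $\Delta$. A vertex is *large* if its degree exceeds $\Delta$, and *small* otherwise. For each large inner vertex $w$, mark one neighbor $\prec w$ and one neighbor $\succ w$. A *candidate* is an unmarked inner vertex of degree at most six with at most two large neighbors. Only small vertices can depend on a candidate. A set of candidates is *sparse* if no two of them are adjacent or share a small neighbor.

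A diagonal of a candidate $v$ is *forbidden* if it is an edge of $G$. It is also forbidden if its ends are large and have a common neighbor that is neither $v$ nor in the link of $v$. At most one diagonal is of this second kind. By planarity, forbidden diagonals do not cross.

Let $t$ be a neighbor of $v$ and let $h\in\{y,y'\}$. Let $S$ be a fan triangle or a diagonal at $t$. The diagonals at $t$ that are not contained in $S$ are *loose*. We call $S$ a *support* for $h$ if:

1. under $h$, $S$ has a vertex higher than $v$ and a vertex lower than $v$;
2. every dependent of $v$ lies on a fan triangle that contains $S$;
3. no fan triangle has two loose diagonals, and for each loose diagonal $tv_i$, the diagonal $v_{i-1}v_{i+1}$ is not forbidden.

We call $t$ a *target* of $v$ if:

- **(T1)** no diagonal at $t$ is forbidden;
- **(T2)** every dependent $w\ne t$ of $v$ satisfies $w\prec v\prec t$ or $t\prec v\prec w$;
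- **(T3)** there is a support for $y$ and a support for $y'$.

**Lemma 5.** *Let $I$ be a sparse set of candidates and let $h\in\{y,y'\}$. Suppose each $v\in I$ has a chosen neighbor that satisfies (T1) and has a support for $h$. Then $G/I$ is simple, and $G$ has a ready drawing with heights $h$. If (T2) holds as well, then $y$ and $y'$ are concordant on $G/I$.*

*Proof.* By sparsity, a diagonal of $v\in I$ whose ends both lie in the link of another member of $I$ is forbidden. So (T1) implies that $G/I$ is simple.

Consider concordance. A large vertex keeps its marked neighbors. A small vertex $w$ loses at most one neighbor $v$, which matters only if $w$ depends on $v$. If $w\neq t$, then $t$ replaces $v$ by (T2). If $w=t$, say $t\succ v$, then a neighbor $\prec v$ of $v$ replaces it.

To construct the drawing we assign weights. A vertex $v\in I$ puts positive weight exactly on its support. An inner vertex $w\notin I$ puts positive weight on all its neighbors outside $I$. It puts positive weight on $v\in I$ exactly if $w$ lies on a fan triangle of $v$ that contains the support. By conditions 1 and 2, every inner vertex has weight on a higher and on a lower neighbor. We can therefore choose the weights to reproduce $h$. Fix an outer triangle with heights $h$ and let $X$ be the solution. It is a limit of drawings of $G$, so no face of $G$ is negatively oriented.

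Now substitute the equations for $I$ into the others. This expresses each inner vertex of $G/I$ as a convex combination of its neighbors in $G/I$, with positive weight on every edge that is not loose. So $X$ is also a limit of drawings of $G/I$.

Let $H$ be $G/I$ without the loose diagonals. Its faces are triangles and quadrilaterals. Opposite corners of a quadrilateral form a diagonal that is not forbidden, so they are nonadjacent in $H$ and share no other face. Unless $H$ is a single triangle, any two faces thus meet in at most a vertex or an edge, and $H$ is 3-connected.

Suppose that a face of $G/I$ is degenerate in $X$ and lies on a line $\ell$. Distinct vertices have distinct heights, so this face has a middle vertex. Take the union of the open edges of $G/I$ on $\ell$, and let $J$ be the component that contains this vertex. Every vertex $w\in J$ is an inner vertex and lies in the interior of an edge. It cannot have neighbors strictly on both sides of $\ell$, since nearby drawings would then have a crossing. Hence all neighbors of positive weight lie on $\ell$, and so in the closure of $J$. The two ends of $J$ then separate the vertices in $J$ from an outer vertex in $H$, a contradiction.

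Thus $X$ is a drawing of $G/I$. Add to its $x$-coordinates a small positive multiple of those of any drawing of $G$ with heights $h$. The result is ready. ∎

**Low degrees.** Call a neighbor of $v$ *lone* for $h$ if it is the only higher or the only lower neighbor of $v$ under $h$. There is at most one lone neighbor for each $h$.

**Lemma 6.** *Let $I$ be a sparse set of candidates of degree at most five. After $O(1)$ steps on the two drawings, which leave their heights concordant, every $v\in I$ has a target.*

*Proof.* If $v$ has degree three, it has no dependents by (C2), and every neighbor is a target.

Let $v$ have degree four. If it has a dependent, say $t\succ v$, then by (C2) the opposite link vertex is $\prec v$ and is not adjacent to $t$. The other two link vertices are not dependents. So $t$ is a target, supported by the diagonal. If $v$ has no dependent, let $t$ be an end of a diagonal that is not forbidden. For each $h$, one of the two fan triangles is a support.

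Let $v$ have degree five and link $u_0,\dots,u_4$. First suppose it has a dependent, say $u_0\succ v$. By (C2) we may assume $u_2\prec v$. Then $u_0u_2$ is not forbidden and $u_1$ is not a dependent. We apply (C2) again in three cases.

- If $u_4$ is a dependent, then $u_4\succ v$, the diagonal $u_2u_4$ is not forbidden, and $u_3$ is not a dependent. Take $t=u_2$.
- If $u_3$ is a dependent, then $u_3\prec v$, the diagonal $u_0u_3$ is not forbidden, and $u_4$ is not a dependent. Take $t=u_0$.
- Otherwise, one of the crossing diagonals $u_2u_4$ and $u_0u_3$ is not forbidden. Take $t=u_2$ or $t=u_0$ accordingly.

In each case (T1) and (T2) hold, and $tv_2v_3$ is a support for both functions.

Now suppose that $v$ has no dependent, and let $t$ satisfy (T1). If neither $v_1$ nor $v_4$ is lone for $h$, then $tv_2v_3$ is a support. If $v_1$ is lone, then $tv_1v_2$ is a support unless $v_2v_4$ is forbidden. The case of $v_4$ is symmetric. So if at most one diagonal is forbidden, we obtain a target by choosing $t$ such that only $v_1v_4$ can be forbidden.

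Otherwise, let the forbidden diagonals be $u_0u_2$ and $u_0u_3$. Then $u_1$ has a support for $h$ unless $u_2$ is lone, and $u_4$ has one unless $u_3$ is lone. We are done unless $u_2$ is lone for one function and $u_3$ is lone for the other, which we call $h$. By symmetry, assume that $u_0u_2$ is an edge and that $u_2\prec v\prec u_3$. The other three neighbors are incomparable with $v$.

The triangle $vu_0u_2$ separates $u_1$ from $u_3$. By (C1), $u_3$ is not inside it. Hence $u_1$ is inside, and (C1) gives $u_2\prec u_1\prec u_0$. Use Lemma 5 for $h$ and $t=u_1$, together with (P1), to reach a ready drawing. Then slide $v$ almost to $u_1$. We still have $u_2\prec v\prec u_3$, and $v$ has no dependents, so the heights remain concordant. Now $u_0$ is higher than $v$ under $h$. So $u_3$ is no longer lone, and $u_4$ is a target.

We do this simultaneously for all such $v$, once for each function. By sparsity, the other members of $I$ are unaffected. ∎

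**Degree six.** A triangulation may have few vertices of degree at most five, so we also need to contract vertices of degree six.

**Lemma 7.** *Let $v$ and its neighbors be inner vertices of degree six. Suppose that $t$ satisfies (T1) and (T2), that $v_1v_3$ and $v_3v_5$ are not edges, and that neither $v_1$ nor $v_5$ is lone for $y$ or $y'$. Then $t$ is a target.*

The last condition holds in particular if $t,v_2,v_3,v_4$ include a vertex $\prec v$ and a vertex $\succ v$.

*Proof.* By (T2) and (C2), neither $v_1$ nor $v_5$ is a dependent. Fix $h$ and assume that $t$ is higher than $v$. One of $v_2,v_3,v_4$ is lower. If $v_3$ is lower, then the diagonal $tv_3$ is a support. Otherwise, say, $v_2$ is lower. Then $v_4$ is higher, because the higher neighbors are consecutive. By (T2), $v_4$ is not a dependent, so $tv_2v_3$ is a support. ∎

One configuration needs a different reduction. A *helix* is a sequence $p_0,p_1,\dots$ of inner vertices of degree six such that, for all $i$:

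- $p_i,\dots,p_{i+3}$ form a $K_4$, with $p_i$ inside the triangle $p_{i+1}p_{i+2}p_{i+3}$;
- $p_ip_{i+1}p_{i+3}$ and $p_ip_{i+2}p_{i+3}$ are faces.

A helix $p_0,\dots,p_{14}$ is *alternating* if $p_i\succ p_0$ for even $i\ge2$ and $p_i\prec p_0$ for odd $i\ge3$. Fix a sufficiently large constant $r$. A vertex is *deep* if all vertices within distance $r$ are inner vertices of degree six.

**Lemma 8.** *Let $v$ be a deep vertex with at most one dependent $\succ v$. Within distance $r$ of $v$ there is a candidate with a target, or an alternating helix.*

*Proof.* We apply Lemma 7 in three cases.

*Case 1: no diagonal of $v$ is an edge.* If $v$ has a dependent $\succ v$, take it as $t$. If $v$ has only dependents $\prec v$, take any neighbor $t\succ v$. In both situations (C2) puts a vertex $\prec v$ among $v_2,v_3,v_4$. If $v$ has no dependent, choose $t$ so that neither $v_1$ nor $v_5$ is lone. This excludes at most four of the six choices.

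In the remaining cases, $v$ lies on a separating triangle $C$.

*Case 2: no corner of $C$ lies in a $K_4$.* Each corner then has two neighbors on either side of $C$, and the opposite edge of $C$ is its only diagonal that is an edge. As in every order on three elements, some corner $u$ is greater than both others, smaller than both, or incomparable with both.

Suppose $u$ is greater than both; the second possibility is symmetric. By (C1), all vertices inside $C$ are $\prec u$. So $u$ has a neighbor $t\succ u$ outside $C$. The other outside neighbor is adjacent to a corner $\prec u$, so it is not a dependent $\succ u$. The link vertex opposite $t$ lies inside $C$. Hence $t$ is a target of $u$.

Suppose $u$ is incomparable with both other corners. By (C1), it is also incomparable with all vertices inside $C$. So one outside neighbor is $\prec u$ and the other is $\succ u$. These two are adjacent, so $u$ has no dependents. Either inside neighbor is a target.

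*Case 3: a corner of $C$ lies in a $K_4$.* We first find a long helix. Consider a region near $v$ that is bounded by a triangle and contains vertices. For each corner, count the edges that enter the region. All three counts are positive. If they are $(1,b,c)$, then the single edge leads to a vertex adjacent to all three corners. Removing the two faces at this edge leaves a region with counts $(3,b-1,c-1)$. So $b,c\ge2$. Applying this fact to the new region shows that $b$ and $c$ are not both $2$. Hence the counts always sum to at least six.

Three edges leave the $K_4$ at each of its vertices. So exactly two of its four regions contain vertices, and both have counts $(1,2,3)$. The removal above reproduces these counts. Repeating it in both regions yields a helix whose length grows with $r$.

The link of $p_j$ is $p_{j-3},p_{j-2},p_{j+1},p_{j+3},p_{j+2},p_{j-1}$. By (C1), each $p_i$ has both a smaller and a greater neighbor among $p_{i+1},p_{i+2},p_{i+3}$, so it can depend only on these. If neither $p_{j-1}$ nor $p_{j-2}$ depends on $p_j$, then $p_{j-3}$ is a target of $p_j$ by Lemma 7. So assume that one of them does, for all $j$ in a long range.

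Suppose $p_{j-1}$ depends on $p_j$, say with $p_{j-1}\prec p_j$. By (C2), neither $p_{j+1}$ nor $p_{j+2}$ is $\succ p_j$. Since $p_j$ has the smaller neighbor $p_{j-1}$, it depends on neither of them. So $p_{j-1}$ depends on $p_{j+1}$, which forces $p_{j+1}\prec p_{j-1}$. Also $p_{j+1}$ depends on $p_{j+2}$, which then forces $p_{j+2}\prec p_{j+1}$. As $p_{j+2}$ is adjacent to $p_{j-1}$, this contradicts (C2).

Thus $p_{j-2}$ depends on $p_j$ throughout a long range. It follows that $p_j$ lies between $p_{j-2}$ and $p_{j+2}$ in the order $\prec$, so each parity class is monotone. The two classes cannot both increase. Otherwise we would have $p_i\prec p_j$ for $i=j+1$ or $i=j+3$, and $p_{i+2}$ would not be the only greater neighbor of $p_i$. Likewise they cannot both decrease.

Shift the indices so that the even class increases. One of $p_1,p_3$ is $\prec p_0$, and hence $p_3\prec p_0$. The helix is alternating. ∎

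**Shortening helices.** We remove two vertices from an alternating helix by moving its inside and its outside to very different scales.

**Lemma 9.** *Let $\Gamma$ and $\Gamma'$ have concordant heights and $m$ disjoint alternating helices. There are two drawings, with concordant heights, of a triangulation $G^-$ with $2m$ fewer vertices, such that $k$ steps between them yield $k+4$ steps between $\Gamma$ and $\Gamma'$.*

*Proof.* First let $m=1$, and let $q_i$ be the vector from $p_0$ to $p_i$. For $i\ge1$, the vectors $q_i,q_{i+1},q_{i+2}$ *span*, meaning that their triangle has the origin in its interior.

A *stretch* with factors $1=c_4\le c_5\le\dots\le c_9$ multiplies $q_i$ by $c_i$. It fixes the triangle $p_2p_3p_4$ and its inside. It scales the triangle $p_9p_{10}p_{11}$ and its outside by $c_9$ about $p_0$. The result is a drawing provided that each of $p_2,\dots,p_8$ lies inside the triangle of the next three vertices.

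This containment is preserved because the factors are nondecreasing. The same holds at all times during the interpolation, so a stretch is a step. Moreover, suppose $c_i=K^{i-4}$ with $K$ large. Then containment holds for $p_i$ with $i\ge4$ as soon as the next three vectors span.

*The smaller drawings.* Let $G^-$ be obtained by replacing the helix with the helix $p_0,\dots,p_6,p_9,\dots,p_{14}$. In $\Gamma$, the vectors $(-1)^iq_i$ with $i\ge2$ point upward. Their directions are monotone, since $\det(q_i,q_{i+1})$ has constant sign. Hence $q_5,q_6,q_9$ span, and so do $q_6,q_9,q_{10}$. Stretching by $K^{i-4}$ and deleting $p_7$ and $p_8$ thus gives a drawing $\Gamma^-$ of $G^-$. We treat $\Gamma'$ in the same way.

For large generic $K$ the new heights are injective and concordant. Each of $p_4,p_5,p_6$ has neighbors of both parities at a much larger scale. Both $p_2$ and $p_3$ are $\prec p_4$ and $\succ p_5$. Every other inner vertex keeps a smaller and a greater neighbor at its own scale.

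*Lifting a morph.* Given any drawing of $G^-$, insert
$$q_7=q_9-2q_6,\qquad q_8=q_6-2q_9.$$
All consecutive triples span. For the two middle triples this follows from $3q_6+2q_7+q_8=0$ and $q_7+2q_8+3q_9=0$. For $q_5,q_6,q_7$ and $q_8,q_9,q_{10}$ it follows because $q_5,q_6,q_9$ and $q_6,q_9,q_{10}$ span.

Now stretch by $L^{i-4}$. This defines a linear map $\Lambda$ on placements. By compactness, for large $L$ it takes every drawing in the given morph to a drawing of $G$. So it takes the $k$ steps to $k$ steps.

In $\Gamma^-$, the inserted vector $q_7$ points down and $q_8$ points up, as they do in $\Gamma$. Hence for large $L$ some stretch of $\Gamma$ has the same heights as $\Lambda(\Gamma^-)$. By (P1), two steps lead from $\Gamma$ to $\Lambda(\Gamma^-)$. The same holds for $\Gamma'$.

For $m>1$, apply each operation to all helices in turn. An operation on one helix acts on every other helix as a homothety. So all containments and order relations used above persist, and by (P2) the stretches combine into a single step. ∎

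**Theorem 10.** *Two drawings of an $n$-vertex triangulation with concordant heights are joined by $O(\log n)$ steps.*

*Proof.* For bounded $n$ we use [1]. Otherwise we remove $\Omega(n)$ vertices at the cost of $O(1)$ steps, keeping the heights concordant, and recurse. Choose $\delta>0$ small in terms of $r$, and then choose $\Delta\ge48/\delta$.

Suppose at least $\delta n$ inner vertices have degree at most five. There are at most $6n/\Delta$ large vertices. At most twice as many vertices are marked. By Euler's formula for bipartite planar graphs, at most twice as many small vertices have three or more large neighbors. So at least $\delta n/2$ candidates have degree at most five. We greedily pick a sparse set of $\Omega(n)$ of them, and apply Lemmata 6, 5 and 4, together with (P1).

Otherwise, since the average degree is below six, the vertices that are outer or have degree other than six have total degree $O(\delta n)$. So all but $O(6^r\delta n)\le n/4$ vertices are deep. Each vertex depends on at most one smaller vertex, so at most $n/2$ vertices have two or more greater dependents. Lemma 8 therefore applies to at least $n/4$ vertices.

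The degrees near deep vertices are bounded. Hence we find either a sparse set of $\Omega(n)$ candidates with targets, or $\Omega(n)$ disjoint alternating helices. In the first case we apply Lemmata 5 and 4, and in the second case Lemma 9. ∎

## 5 Near-optimal number of linear morphs

We now use the spread of the input to reach a normal form, and then morph between normal forms.

**Turning bound.** A simple path can turn by almost $\pi$ at every vertex. However, any lasting excess over the rate $2\pi/3$ of a triangle requires exponential area.

**Lemma 11.** *Consider a walk with $m$ edges in a drawing of spread at most $\Phi$ that never immediately reverses an edge. If arbitrarily small perturbations of its vertices make it simple, then its total signed turning has absolute value at most $2\pi m/3+O(\log\Phi)$.*

*Proof.* Scale so that all nonzero areas lie in $[1,\Phi]$. Perturb the walk to a simple path $P$ in general position. By splitting $P$ at a vertex of its convex hull, we may assume that $P$ ends at such a vertex. By (P3) it then suffices to bound $\omega(P,p)$, where $p$ is the first vertex.

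A prefix of $P$ that spans no triangle of area at least $1/2$ comes from a straight walk and sweeps less than $\pi$. Let $q_0$ be the first vertex after the longest such prefix. Let $q_1,q_2,\dots$ be the later vertices that lie outside the hull of their predecessors. Let $K_j$ be the hull of the prefix that ends at $q_j$.

We claim that the segment $q_jq_{j+1}$ avoids the interior of $K_j$, and sweeps the same angle around $p$ as the subpath from $q_j$ to $q_{j+1}$. The subpath leaves $K_j$ at a point $z$ of its last edge. If $z=q_j$, the claim is trivial. Otherwise the subpath cuts $K_j$ into two parts. The prefix before $q_j$ is connected and contains all other corners of $K_j$, so it lies in one part. Hence $z$ lies on a side of $K_j$ incident to $q_j$, and $q_{j+1}$ lies beyond that side. The subpath and the segment together do not enclose $p$. This proves the claim, and we may replace $P$ by $q_0q_1q_2\cdots$.

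Group the indices $j$ into $O(\log\Phi)$ phases, such that within a phase the largest area of a triangle in $K_j$ grows by a factor less than two. Consider a phase with $m'$ segments. Let $T=ABC$ be a largest triangle in its first hull, and put the origin at the centroid of $T$. The segments of the phase avoid the interior of $T$.

No segment of the phase meets two of the three rays in the directions $-A$, $-B$, $-C$. Indeed, suppose that one contains $-\lambda A$ and $-\mu B$ with $0<\lambda\le\mu$. It then contains the point $C/(1/\lambda+1/\mu)$, so $1/\lambda+1/\mu\le1$. This gives $\mu\ge2$ and $\lambda\mu\ge4$. The triangle with corners $A$, $-\lambda A$, $-\mu B$ has $(1+\lambda)\mu/3\ge2$ times the area of $T$, a contradiction.

So the phase sweeps at most $2\pi(m'+1)/3$ around the origin. By (P4), it sweeps at most $2\pi$ more around $p$. Each segment between phases sweeps less than $\pi$. Summing over the phases proves the lemma. ∎

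**Schnyder rotations.** A *Schnyder rotation* $\sigma$ of $\Gamma$ assigns a number $\sigma_F(e)$ to each edge $e$ of each inner face $F$, subject to two conditions.

- **(S1)** Turning the edges of $F$ by $\sigma_F$ makes all three angles equal to $\pi/3$ and makes one edge, the *base*, horizontal. Either all faces then point up, or all point down.
- **(S2)** If $F$ and $F'$ share the edge $e$, then $|\sigma_F(e)-\sigma_{F'}(e)|\le\pi/3$.

This is a geometric form of the potentials that describe the lattice of Schnyder woods [10, 18]. We need no results from that theory.

By (S1), the difference in (S2) is an odd multiple of $\pi/3$, so equality holds. Let $\bar\sigma(e)$ be the mean of the two values. For an outer edge let $\bar\sigma(e)=\sigma_F(e)+\pi/6$. Then $\bar\sigma(e)=\sigma_F(e)\pm\pi/6$ for all $F$ and $e$. Hence $\bar\sigma$ is a feasible rotation with all angles at most $2\pi/3$ and no horizontal edge.

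**Lemma 12.** *A drawing of spread at most $\Phi$ has an up-pointing Schnyder rotation with $0\le\bar\sigma\le O(\log\Phi)$.*

*Proof.* Take any up-pointing $\sigma^0$ that satisfies (S1) and $|\sigma^0|\le2\pi$. Give the dual edge from $F$ to $F'$ across $e$ the *gain*
$$g(F,F')=\sigma^0_F(e)-\sigma^0_{F'}(e)-\pi/3,$$
which is a multiple of $2\pi/3$. Let $\psi(F)\ge0$ be the largest total gain of a dual walk that ends in $F$. If $\psi$ is finite, then $\psi(F')\ge\psi(F)+g(F,F')$, and so $\sigma^0+\psi$ is a Schnyder rotation. It suffices to show that $\psi=O(\log\Phi)$, since adding $4\pi$ then makes $\bar\sigma$ nonnegative.

A simple dual path or cycle passes through each face around one corner, with some angle $\theta$. We regroup the gain by faces.

- If the corner is on the left, the face contributes $-\theta$, and the crossed edge turns counterclockwise by $\theta$.
- If the corner is on the right, the face contributes $\theta-2\pi/3$, and the crossed edge turns clockwise by $\theta$. The face adds one edge to the left boundary of the strip of faces.

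So the gain is $\Theta-2\pi m/3$, where $\Theta$ is the total clockwise turn of the crossed edges and $m$ is the length of the left boundary. For a path there is an additional $O(1)$ from its ends.

For a simple cycle we have $\Theta=\pm2\pi$. If $\Theta=2\pi$, then the left boundary surrounds the cycle, so $m\ge3$. Crossing an edge and returning has gain $-2\pi/3$. Hence no closed walk has positive gain, and $\psi(F)$ is attained by a simple path.

The left boundary of this path never immediately reverses an edge. Otherwise the path would go counterclockwise around a vertex, from one face of that edge to the other, and crossing the edge directly would gain $4\pi/3$ more. Push each vertex of the left boundary slightly into the strip, along the bisector of the angle of the strip. The resulting path visits each face at most once and is simple. Its clockwise turning is at least $\Theta-O(1)$, as faces before its first edge or after its last edge only decrease $\Theta$. By Lemma 11 the gain is $O(\log\Phi)$. ∎

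**Reaching the normal form.** A height function *agrees* with a rotation if each edge that points upward after the rotation leads to a higher vertex.

**Lemma 13.** *Every feasible rotation without horizontal edges agrees with some height function.*

*Proof.* Direct all edges upward. The angles around an inner vertex are at most $\pi$ and sum to $2\pi$, so the vertex has an incoming and an outgoing edge. The turning angles of any cycle lie in $[-\pi,\pi]$ and sum to $\pm2\pi$. Along a directed cycle all directions would lie in $(0,\pi)$, so these angles would sum to zero. Hence there is no directed cycle, and we take a topological order. ∎

**Lemma 14.** *Let $\Gamma$ have distinct heights and spread at most $\Phi$, and let $\sigma$ be given by Lemma 12. Then $O(\log n\log\Phi)$ steps lead from $\Gamma$ to any drawing whose height function agrees with $\bar\sigma$.*

*Proof.* Consider the feasible rotations
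$$\rho_\tau=\operatorname{median}(0,\ \bar\sigma/2+\tau,\ \bar\sigma).$$
They increase from $0$ to $\bar\sigma$ as $\tau$ runs through an interval of length $O(\log\Phi)$. Divide this interval at $O(\log\Phi)$ times, less than $\pi/6$ apart, at which no edge is horizontal. For each of these times, Lemma 13 gives a drawing whose heights agree with $\rho_\tau$. At the two ends we use the given drawings. By Theorem 10, it suffices to show that consecutive height functions are concordant.

Let $\tau<\tau'$ be consecutive times and let $v$ be an inner vertex. At time $\tau$, let $(e,e')$ be the corner at $v$ in which $e$ leaves $v$ downward and $e'$ leaves $v$ upward. Suppose that $e'$ is not upward at time $\tau'$. Then its direction passes $\pi$ at some time $\tau_1\in(\tau,\tau')$. The angle of the corner never exceeds $\pi$, so the direction of $e$ passes $0$ at some time $\tau_2\in(\tau,\tau')$.

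No edge is horizontal under $0$ or $\bar\sigma$. So at these two moments the respective edge follows the middle term of the median, and
$$\pi=\angle_{\bar\sigma/2}(e,e')+\tau_1-\tau_2<\frac{\pi+2\pi/3}{2}+\frac\pi6=\pi.$$
This contradiction shows that $e'$ is upward at both times. Symmetrically, some edge at $v$ is downward at both times. ∎

**Between normal forms.** We now use drawings whose heights grow exponentially along a canonical order, as in [3]. They allow a whole set of faces to turn in a constant number of steps.

**Lemma 15.** *Let $\sigma$ and $\sigma'$ be up-pointing Schnyder rotations with $|\sigma-\sigma'|\le\pi d$. There are drawings with height functions that agree with $\bar\sigma$ and $\bar\sigma'$, respectively, which are joined by at most $6d+3$ steps.*

*Proof.* Let $k$ be the even integer with $3d<k\le3d+2$. For $0\le j\le k$ define
$$\sigma_j=\operatorname{median}\bigl(\sigma-j\pi/3,\ \ \sigma'+(j\bmod2)\pi/3,\ \ \sigma+j\pi/3\bigr).$$
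The three arguments are Schnyder rotations that point up for even $j$ and down for odd $j$. Hence so is $\sigma_j$. We have $\sigma_0=\sigma$ and $\sigma_k=\sigma'$, and consecutive terms differ by $\pm\pi/3$ on each face.

Rank the vertices from $1$ to $n$ by a height function that agrees with $\bar\sigma_j$. Let $y_j=(2n)^{\mathrm{rank}}$ for even $j$, and $y_j=-(2n)^{n+1-\mathrm{rank}}$ for odd $j$. Call a bijection $x\colon V\to\{1,\dots,n\}$ *suitable* for $\sigma_j$ if it increases along every base from left to right.

If $x$ is suitable, then $(x,y_j)$ is a drawing. Indeed, let $j$ be even, and let a face have base $ab$, from left to right, and apex $c$. Under $\bar\sigma_j$ the edges $ac$ and $bc$ point up to $c$. So twice the signed area of the face is
$$(x_b-x_a)(y_c-y_a)-(x_c-x_a)(y_b-y_a)\ \ge\ y_c-n\max(y_a,y_b)\ >\ 0.$$
The case of odd $j$ is symmetric.

Next we find a bijection $x_j$ that is suitable for both $\sigma_{j-1}$ and $\sigma_j$. Direct a base of either one from left to right. It deviates from the positive $x$-direction by $\pi/6$ under one of $\bar\sigma_{j-1},\bar\sigma_j$, and by at most $\pi/2$ under the other. Under their average, which is feasible, it deviates by at most $\pi/3$. Add a generic constant close to $\pi/2$ to this average, so that all these bases point upward. Lemma 13 now gives $x_j$.

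By (P1), the drawings $(x_1,y_0),(x_1,y_1),(x_2,y_1),\dots,(x_k,y_k)$ form a morph with $2k-1$ steps. ∎

**Theorem 16.** *Let $\Gamma_I$ and $\Gamma_O$ be drawings of an $n$-vertex triangulation with spread at most $\Phi$ and spirality $s$. Then $s\le\mathrm{opt}$, and there is a planar morph from $\Gamma_I$ to $\Gamma_O$ with at most $6s+O(\log n\log\Phi)$ linear morphs.*

*Proof.* The lower bound was noted in Section 3. Choose the axes so that both drawings have distinct heights, and apply Lemma 12 to each. Let $\rho$ be the rotation from $\Gamma_I$ to $\Gamma_O$ with $|\rho|\le\pi s$. Adding $\rho$ to the Schnyder rotation of $\Gamma_O$ gives a second Schnyder rotation of $\Gamma_I$. It differs from the first by at most $\pi s+O(\log\Phi)$. Lemma 15 provides the middle of the morph, and Lemma 14 connects its ends to $\Gamma_I$ and $\Gamma_O$. ∎

**Theorem 17.** *Let $\Gamma_I$ and $\Gamma_O$ be equivalent planar straight-line drawings of a connected $n$-vertex graph on a $W\times W$ grid. There is a planar straight-line morph from $\Gamma_I$ to $\Gamma_O$ with*
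$$O(\mathrm{opt}+\log n\log W)$$
*linear morphs. It can be computed in polynomial time on a real RAM.*

*Proof.* Use Lemma 2 to find a correspondence $f$ that minimizes $s(f)$. By Lemma 3 we have $s(f)=O(\mathrm{opt})$. Apply Theorem 16 to $G_f$, which has $O(n^4)$ vertices and spread $W^{O(1)}$. Then discard the added vertices and edges. If this would take more than $n$ steps, use the morph of [1] instead.

The construction solves linear systems and longest-path problems, and chooses parameters that are generic, sufficiently small or sufficiently large. Generic values are found by polynomially many trials. The other choices are governed by polynomially many conditions of bounded degree, each of which concerns a constant number of vertices during one step. Hence the running time is polynomial. ∎

**Corollary 18.** *Any two drawings of a triangulation of diameter $D$ on a $W\times W$ grid are joined by $O(D+\log n\log W)$ linear morphs that preserve planarity.*

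*Proof.* The rotations of adjacent edges differ by less than $2\pi$, so $s=O(D)$. ∎

## 6 Conclusion

For straight-line grid drawings of a connected graph, spirality determines the least number of linear morphs up to a constant factor and an additive term $O(\log n\log W)$. A morph that meets this bound can be found in polynomial time on a real RAM.

Several questions remain. We do not know how far the additive term can be lowered, or whether the optimum can be approximated without a bound on the spread. Our intermediate drawings use very different scales, and it would be interesting to determine the trade-off between their resolution and the number of linear morphs. Finally, Lemma 3 uses connectivity: a closed curve in a face that does not wind around a given vertex must be contractible in that face. Disconnected graphs may therefore need a different lower bound.
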